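\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Partially Convex Sets]{Non-Commutative Partially Convex Sets and Linear Matrix Inequalities}
\author{Claude}
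\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose the solution set of a matrix inequality $p(a,x)\succ0$ in non-commuting variables is convex in $x$. Then, for every feasible value of $a$, it is the solution set of one fixed linear matrix inequality in $x$, whose coefficients are rational in $a$ and have no poles at feasible values. The coefficients can be chosen polynomial when there is one $a$ variable, but not in general when there are two. If $p$ is scalar and irreducible, and the inequality actually constrains $x$, then $p$ has degree at most two in $x$. We also treat bilinear matrix inequalities, and show that a matrix polynomial which is positive semi-definite on an open domain factors as $G^TFG$ with $F$ positive definite there.
\end{abstract}

\maketitle

\section{Introduction}

Let $a=(a_1,\dots,a_{g_a})$ and $x=(x_1,\dots,x_{g_x})$ be symmetric non-commuting variables, regarded as parameters and unknowns respectively. Hay, Helton, Lim and McCullough \cite[Theorem 1.4]{HHLM} proved that a symmetric polynomial $p$ which is convex in $x$ on an open domain $\cW$ has the form
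\begin{equation}\label{eq:HHLM}
 p(a,x)=L(a,x)+V(a,x)^TF(a)V(a,x).
\end{equation}
Here $L$ has degree at most one in $x$, the column $V$ is linear in $x$, and the symmetric matrix polynomial $F$ is positive semi-definite on the projection $\pi_a(\cW)$.

Convexity of a function is far more than is needed to make the solution set of one inequality convex. In this paper we assume convexity of the solution set alone. An evident source of such sets is a \emph{linear matrix inequality} (LMI) $\cL\succ0$, where
\begin{equation}\label{eq:LMI}
 \cL(a,x)=R(a)+G(a)^T\Big(\sum_j T_jx_j\Big)G(a),
\end{equation}
$R$ is symmetric, and the $T_j$ are constant symmetric matrices. Our main theorem says that there is no other source. We first give the definitions needed to state it.

\subsection{Polynomials, Pencils and Domains}
Write $y=(y_1,\dots,y_g)=(a,x)$, where $g=g_a+g_x$. A real matrix polynomial $p=\sum p_m m$ is evaluated at a tuple $Y=(A,X)$ of real symmetric $n\times n$ matrices by $p(Y)=\sum p_m\otimes m(Y)$. The involution ${}^T$ reverses words and transposes coefficients, and $p$ is \emph{symmetric} if $p^T=p$. A \emph{pencil} is a square matrix polynomial of degree at most one.

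A \emph{domain} $\cD=(\cD_n)_n$ is a nonempty collection of tuples, graded by size and closed under direct sums. Topological terms refer to each size separately. The \emph{slice} at $A$ is $\cD^A=\{X:(A,X)\in\cD\}$, and $\pi_a(\cD)$ is the set of $A$ with nonempty slice. The domain is \emph{convex in $x$} if all its slices are convex. A symmetric polynomial is convex in $x$ on $\cD$ if it is convex, in the semi-definite order, on each segment contained in a slice.

A matrix function is \emph{regular} on an open domain if it equals $c^TM^{-1}b$, where $b,c$ are constant matrices and $M$ is a pencil that is invertible throughout the domain. We use the following standard facts of realization theory. Matrix polynomials are regular, with an $M$ whose inverse is a polynomial. Sums, products and transposes of regular functions are regular. So is the inverse of a regular function that is invertible throughout the domain.

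\subsection{Domains Cut Out by a Polynomial}
Let $\cW$ be an open domain and $p$ a square matrix polynomial. A domain $\cD$ is \emph{cut out of $\cW$ by $p$} if each $\cD_n$ is a union of connected components of
\[
 \{Y\in\cW_n:\det p(Y)\ne0\}.
\]
An \emph{edge point} of $\cD$ is a point $(A,X)\in\cW$ with $X$ in the boundary of $\cD^A$.

\begin{example}
For symmetric $p$, the set $\cW\cap\{p\succ0\}$, if nonempty, is cut out of $\cW$ by $p$. So is its component containing $0$, when there is one. Rational inequalities are included: if $r=c^TM^{-1}b$ is symmetric and regular on $\cW$, then $\cW\cap\{r\succ0\}$, if nonempty, is cut out by $\left(\begin{smallmatrix}M&b\\c^T&0\end{smallmatrix}\right)$.
\end{example}

\subsection{Main Results}
\subsubsection{Sets convex in $x$}

\begin{theorem}\label{thm:main}
Suppose $\cD$ is cut out of the open domain $\cW$ by $p$ and is convex in $x$. Then there is an $\cL$ of the form \eqref{eq:LMI} such that
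\begin{itemize}
\item[(i)] $R$ and $G$ are regular on $\pi_a(\cD)$;
\item[(ii)] $\cL\succ0$ on $\cD$; and
\item[(iii)] $\cL$ is singular at every edge point of $\cD$.
\end{itemize}
Consequently, if $\cW$ is convex in $x$ (for instance, if it consists of all tuples), then
\begin{equation}\label{eq:main}
 \cD^A=\{X\in\cW^A:\cL(A,X)\succ0\}\qquad\text{for every }A\in\pi_a(\cD).
\end{equation}
If $p$ is $\kappa\times\kappa$ of degree at most $\delta$, where $\delta\ge1$, then $\cL$ can be chosen of size at most $\kappa\sum_{j<\delta}g^j$.
\end{theorem}

\begin{proof}See Section \ref{sec:rank}.\end{proof}

The domain need not be bounded or contain a point of size one, and no exceptional values of $A$ are excluded. The parameter-free case $g_a=0$ is the LMI theorem of Helton and McCullough \cite{HM12,HM14}; see also \cite{HKMV}. We do not use that theorem. With parameters, Jury, Klep, Mancuso, McCullough and Pascoe \cite{J21} proved separation theorems which in general call for infinitely many inequalities (see also \cite{KMS}), and raised the problem of describing a semi-algebraic set by just one. The next two results address whether that one inequality can be polynomial.

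\begin{corollary}\label{cor:one}
If $g_a=1$ and $\{p\succ0\}$ is convex in $x$, then $\{p\succ0\}=\{P\succ0\}$ for a symmetric matrix polynomial $P$ of degree at most one in $x$.
\end{corollary}

\begin{theorem}\label{thm:sharp}
For $g_a=2$ and $g_x=1$ there is a symmetric matrix polynomial $p$ such that $\{p\succ0\}$ is bounded, contains $0$ and is convex in $x$, but whose nonempty slices are not given by $P\succ0$ for any one symmetric matrix polynomial $P$ of degree at most one in $x$.
\end{theorem}

\begin{proof}See Section \ref{sec:poly} for both results.\end{proof}

\subsubsection{Definite weights}
The lemma that gives strictness in \eqref{eq:main} also gives a Positivstellensatz on arbitrary open domains. For domains defined by a monic pencil, a more precise result is in \cite{HKM}.

\begin{theorem}\label{thm:pos}
Suppose $r$ is symmetric, regular and positive semi-definite on an open domain. Then $r=G^TFG$, where $G$ and $F$ are regular and $F$ is positive definite at every point of the domain. If $r$ is a matrix polynomial, then $G$ and $F$ can be chosen to be matrix polynomials.
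\end{theorem}

\begin{proof}See Section \ref{sec:rank}.\end{proof}

Applied to the weight in \eqref{eq:HHLM}, this yields the following.

\begin{corollary}\label{cor:strict}
In \eqref{eq:HHLM} one can arrange that $F(A)\succ0$ for all $A\in\pi_a(\cW)$.
\end{corollary}

\begin{remark}
The realization of partially convex rational functions in \cite[Theorem 1.2]{J22} contains a factor $\sqrt r\,(I-\sqrt r\,T(x)\sqrt r)^{-1}\sqrt r$, with $r(a)\succeq0$ rational and $T$ linear. On any open domain where $r$ is regular and positive semi-definite, Theorem \ref{thm:pos} removes the square roots: the factor equals $G^T(F^{-1}-GT(x)G^T)^{-1}G$. (That paper uses Hermitian matrices, for which the proof of Theorem \ref{thm:pos} is the same.)
\end{remark}

\subsubsection{Irreducible polynomials}
A nonconstant scalar polynomial is \emph{irreducible} if it is not a product of two nonconstant polynomials. For these, one convex piece of one level set already forces the conclusion of \cite{HHLM}.

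\begin{theorem}\label{thm:irr}
Let $p$ be a symmetric irreducible polynomial, and let $\cD$ be cut out of an open domain by $p$, with $p\succ0$ on $\cD$. If $\cD$ is convex in $x$ and has an edge point, then
\[
 p(a,x)=L(a,x)-V(a,x)^TF(a)V(a,x),
\]
where $L,V$ are as in \eqref{eq:HHLM} and the matrix polynomial $F$ is positive definite on $\pi_a(\cD)$. In particular, $p$ has degree at most two in $x$.
\end{theorem}

\begin{proof}See Section \ref{sec:irr}.\end{proof}

The examples $(1-x_1)^3$ and $1+x_1^4+x_2^4$ show the need for irreducibility and for an edge point. Dym, Helton and McCullough \cite[Theorem 2.5]{DHM} obtained such a representation, with $F\succeq0$, under four further hypotheses (full rank, openness, majorization and domination); their theorem also covers matrix polynomials. A version without parameters is in \cite{HKMV}.

\subsubsection{Bilinear matrix inequalities}
Following \cite{J21}, where the two classes of variables are named $x$ and $y$, call $\cD$ \emph{$xy$-convex} if $(V^TAV,V^TXV)\in\cD$ whenever $(A,X)\in\cD$ and $V$ is an isometry with
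\[
 V^TA_iX_jV=(V^TA_iV)(V^TX_jV)\qquad\text{for all }i,j.
\]
Compressing $(A\oplus A,X\oplus X')$ shows that such a domain is convex in $x$, and likewise it is convex in $a$. The basic example is the solution set of a \emph{bilinear matrix inequality} $P\succ0$, where the symmetric matrix polynomial $P$ has the form
\begin{equation}\label{eq:BMI}
 P=P_0+\sum_jP_jy_j+\sum_{i,j}\big(P_{ij}a_ix_j+P_{ij}^Tx_ja_i\big).
\end{equation}
The next result is a counterpart for sets of the theorems on separately convex and $xy$-convex polynomials in \cite{HHLM,J22,BHM}.

\begin{theorem}\label{thm:BMI}
If $\cD$ is cut out of the open domain $\cW$ by a matrix polynomial and is $xy$-convex, then there is a $P$ of the form \eqref{eq:BMI} such that each $\cD_n$ is a union of components of $\{Y\in\cW_n:P(Y)\succ0\}$.
\end{theorem}

\begin{proof}See Section \ref{sec:BMI}.\end{proof}

\subsection{Methods and Organization of the Paper}
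Section \ref{sec:pencils} replaces $p$ by indecomposable pencils, as in \cite{Cohn,HKV,HKMV}. Section \ref{sec:edge} shows that the pencils needed to describe the edge can be made symmetric, and that their inverses are then semi-definite on the range of the $x$ coefficients. This positivity condition appears in \cite{J22} as the criterion for partial convexity of a rational function. We derive it from the curvature of the boundary, in the spirit of \cite{DHM}. Section \ref{sec:rank} converts it into an LMI. Sections \ref{sec:irr}, \ref{sec:BMI} and \ref{sec:poly} are independent of one another. Two questions that we do not settle are stated in Remark \ref{rem:open}.

\section{Indecomposable Pencils}\label{sec:pencils}

Let $N=N_0+\sum_{j\ge1}N_jy_j$ be a pencil of size $d$. Identify $\R^d\otimes\R^n$ with the $d\times n$ matrices, under the trace inner product. For a subspace $S\subset\R^d$, let $S^n$ be the set of such matrices with columns in $S$. For a $g$-tuple $H$ of $n\times m$ matrices, put
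\[
 N[H]u=\sum_{j\ge1}N_juH_j,\qquad\text{so that}\qquad N(Y)u=N_0u+N[Y]u.
\]
The adjoints of $N(Y)$ and $N[H]$ are $N^T(Y)$ and $N^T[H^T]$. We call $H$ an \emph{$x$-direction} if $H_j=0$ for $j\le g_a$. For $Y,Z$ of sizes $n,m$, let $Y\oplus_HZ$ be the tuple with entries $\left(\begin{smallmatrix}Y_j&H_j\\H_j^T&Z_j\end{smallmatrix}\right)$. Then
\begin{equation}\label{eq:block}
 N(Y\oplus_HZ)(u_1,u_2)=\big(N(Y)u_1+N[H^T]u_2,\ N[H]u_1+N(Z)u_2\big).
\end{equation}

For a subspace $U\subset\R^d$ put $NU=\sum_{j\ge0}N_jU$. Suppose some $N(Y)$ is invertible. Since it maps $U^n$ into $(NU)^n$, we have $\dim NU\ge\dim U$. Call $U$ \emph{tight} if equality holds. The pencil is \emph{indecomposable} if it is invertible somewhere and its only tight subspaces are $0$ and $\R^d$. In that case $N^T$ is indecomposable too, since if $U$ is tight for $N^T$, then $(N^TU)^\perp$ is tight for $N$.

The next two lemmas are standard.

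\begin{lemma}\label{lem:lin}
Let $p$ be $\kappa\times\kappa$, of degree at most $\delta$ with $\delta\ge1$, and invertible somewhere. There are indecomposable pencils, of total size $\kappa\sum_{j<\delta}g^j$, such that $p(Y)$ is singular exactly when one of them is singular at $Y$.
\end{lemma}

\begin{proof}
Introduce an unknown $v_m\in\R^\kappa\otimes\R^n$ for each word $m$ of length less than $\delta$. The equations
\[
 v_{y_jm}=(I\otimes Y_j)v_m\quad(|m|<\delta-1),\qquad
 (p_\emptyset\otimes I)v_\emptyset+\sum_{j,\,|m|<\delta}(p_{y_jm}\otimes Y_j)v_m=0
\]
define a pencil of the stated size which is singular exactly where $p$ is. A nontrivial tight subspace $U$ makes a pencil $N$ block triangular, with square diagonal blocks, in bases adapted to $U$ and $NU$. Pass to the diagonal blocks and repeat.
\end{proof}

\begin{lemma}\label{lem:schur}
Let $N$ be indecomposable of size $d$. Let $\cI$ be the space of $d\times d$ matrices $D$ such that $N^TD=CN$ for some constant matrix $C$.
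\begin{itemize}
\item[(i)] Every nonzero $D\in\cI$ is invertible.
\item[(ii)] A tight subspace $U$ of $N\oplus N^T$ that is not contained in $0\oplus\R^d$ is either $\R^{2d}$ or the graph of some $D\in\cI$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) From $N\ker D\subset\ker C$ and $N^T\ran D\subset\ran C$ we get
\[
 \dim\ker D\le\dim N\ker D\le\dim\ker C,\qquad \rank D\le\rank C.
\]
These must all be equalities. So $\ker D$ is tight, and hence zero.

(ii) Let $U_1$ be the projection of $U$ on the first summand and $U_2=\{e:(0,e)\in U\}$. The space $U'=(N\oplus N^T)U$ projects onto $NU_1$ and contains $0\oplus N^TU_2$. Thus
\[
 \dim U_1+\dim U_2=\dim U'\ge\dim NU_1+\dim N^TU_2,
\]
and $U_1,U_2$ are tight. Hence $U_1=\R^d$, and either $U=\R^{2d}$ or $U_2=0$. In the latter case $U$ and $U'$ have dimension $d$ and project onto $\R^d$. They are therefore graphs of matrices $D$ and $C$, and $N_j^TD=CN_j$ for all $j\ge0$.
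\end{proof}

\section{Curvature at the Edge}\label{sec:edge}

Throughout this section $\cD$ is cut out of $\cW$ by $p$ and is convex in $x$. Since $\cD$ is open and closed in $\cW\cap\{\det p\ne0\}$, the polynomial $p$ is singular at edge points. It follows that $Y\oplus Z$ is an edge point whenever $Y$ is one and $Z\in\cD$.

A \emph{cover} is a finite list of indecomposable pencils, each invertible on $\cD$, such that at each edge point at least one of them is singular. Lemma \ref{lem:lin} provides a cover, and deleting members yields a \emph{minimal} one. For a pencil $N$ put
\[
 E_a=\sum_{1\le j\le g_a}\ran N_j,\qquad E_x=\sum_{j>g_a}\ran N_j.
\]

\begin{proposition}\label{prop:edge}
Let $N$, of size $d$, belong to a minimal cover. After multiplication on the left by a constant invertible matrix, $N$ is symmetric, $E_a+E_x=\R^d$, and
\begin{equation}\label{eq:nonneg}
 \ip{N(Z)^{-1}\xi}{\xi}\ge0
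\end{equation}
for all $m$, all $Z\in\cD_m$ and all $\xi\in E_x^m$. If $\cD$ is $xy$-convex, then \eqref{eq:nonneg} also holds for $\xi=\xi_a+\xi_x$ whenever $\xi_a\in E_a^m$, $\xi_x\in E_x^m$ and $\xi_a\xi_x^T=0$.
\end{proposition}

The proof needs three lemmas. By minimality, there are edge points at which all members of the cover other than $N$ are invertible. Let $k\ge1$ be the least value of $\dim\ker N(Y)$ over such points, of all sizes, and let $\cE$ be the set of those attaining it. If $Y\in\cE$ and $Z\in\cD$, then $Y\oplus Z\in\cE$. Every edge point sufficiently near a point of $\cE$ belongs to $\cE$.

A symmetric $x$-direction $K$ is \emph{inward} at the edge point $Y$ if $Y+K\in\cD$. The inward directions form a nonempty open subset of the symmetric $x$-directions, and so span them. All $x$-directions $H$, square or not, will be called \emph{admissible}. When $\cD$ is $xy$-convex, we also call $H$ admissible if $H_iH_j^T=0$ for all $i\le g_a<j$.

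\begin{lemma}\label{lem:move}
Let $Y\in\cE_n$ and $Z\in\cD_m$, let $K$ be inward at $Y$, and let $H$ be any $g$-tuple of $n\times m$ matrices. For small $t$ there are numbers $s(t)$, tending to $0$ with $t$, such that
\[
 Y_t=(Y+s(t)K)\oplus_{tH}Z\in\cE.
\]
If $H$ is admissible, then $s(t)\ge0$.
\end{lemma}

\begin{proof}
Put $Y(s,t)=(Y+sK)\oplus_{tH}Z$ and $f(s,t)=\det p(Y(s,t))$. By convexity, $Y(s,0)\in\cD$ for $0<s\le1$, and $Y(s,0)\notin\cD$ for $s<0$. Choose $0<\epsilon<1$ so that $Y(s,0)\in\cW$ and $f(s,0)\ne0$ for $0<|s|\le\epsilon$. For small $t$ the segment $\{Y(s,t):|s|\le\epsilon\}$ lies in $\cW$, the function $f$ is nonzero at its ends, and $Y(\epsilon,t)\in\cD$ while $Y(-\epsilon,t)\notin\cD$. So $f(\cdot,t)$ has a zero in $(-\epsilon,\epsilon)$. Let $s(t)$ be the largest one. Then $Y(s,t)\in\cD$ for $s(t)<s\le\epsilon$, and $Y_t$ is an edge point. Any limit point of $s(t)$ as $t\to0$ is a zero of $f(\cdot,0)$. Hence $s(t)\to0$, and $Y_t\in\cE$ for small $t$.

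Conjugation by $I\oplus(-I)$ shows that $s(-t)=s(t)$. So if $s(t)<0$, then $Y\oplus_{\pm tH}Z\in\cD$. For an $x$-direction, averaging gives $Y\oplus Z\in\cD$. For the other admissible $H$, $xy$-convexity gives $Y\in\cD$. Both are impossible.
\end{proof}

The kernels of $N(Y_t)$ all have dimension $k$, so they converge to $\ker N(Y\oplus Z)$. By \eqref{eq:block}, each $u\in\ker N(Y)$ and $w\in\ker N^T(Y)$ therefore gives rise to vectors
\begin{equation}\label{eq:follow}
\begin{aligned}
 \tilde u_t&=\big(u_t,\,-tN(Z)^{-1}N[H]u_t\big)\in\ker N(Y_t), & u_t&\to u,\\
 \tilde w_t&=\big(w_t,\,-tN^T(Z)^{-1}N^T[H]w_t\big)\in\ker N^T(Y_t), & w_t&\to w.
\end{aligned}
\end{equation}
The role of the second fundamental form is played by
\[
 Q_{u,w}(Z,H)=\ip{N(Z)^{-1}N[H]u}{N^T[H]w}.
\]

\begin{lemma}\label{lem:sign}
Let $Y\in\cE$, $u\in\ker N(Y)$ and $w\in\ker N^T(Y)$. Suppose $Q_{u,w}(Z,H)\ne0$ for some $Z\in\cD$ and some $x$-direction $H$. Then $Q_{u,w}$ does not take both signs as $Z$ ranges over $\cD$ and $H$ over the admissible tuples.
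\end{lemma}

\begin{proof}
Suppose first that $\ip{N[K]u}{w}\ne0$ for some inward $K$. Pairing the first block of the equation $N(Y_t)\tilde u_t=0$ with $w$ gives
\[
 s(t)\ip{N[K]u_t}{w}=t^2Q_{u_t,w}(Z,H).
\]
For admissible $H$ we have $s(t)\ge0$. So $Q_{u,w}(Z,H)$ is zero or has the sign of $\ip{N[K]u}{w}$.

In general, form \eqref{eq:follow} with the $Z,H$ of the hypothesis. For the symmetric $x$-direction $\hat H=0\oplus_H0$ and small $t\ne0$,
\[
 \ip{N[\hat H]\tilde u_t}{\tilde w_t}=-2t\,Q_{u_t,w_t}(Z,H)\ne0.
\]
Since the inward directions span, the first case applies to $(Y_t,\tilde u_t,\tilde w_t)$. Appending zero rows to an admissible tuple keeps it admissible, and on such tuples $Q_{\tilde u_t,\tilde w_t}$ reduces to $Q_{u_t,w_t}$. So $Q_{u_t,w_t}$ does not take both signs. Let $t\to0$.
\end{proof}

\begin{lemma}\label{lem:rank}
There are $Y\in\cE$ and $u\in\ker N(Y)$ with $\rank u=d$. Moreover, $\dim\cI\ge k$.
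\end{lemma}

\begin{proof}
Choose $Y\in\cE$, $0\ne u\in\ker N(Y)$ and $w\in\ker N^T(Y)$ so as to maximize the rank of $\mathbf u=\binom uw$. Put $\mathbf N=N\oplus N^T$, $U=\ran\mathbf u$ and $U'=\sum_{j\ge1}\mathbf N_jU$.

Fix $Z\in\cD_m$ and apply \eqref{eq:follow} with an arbitrary $H$. Stack $\tilde u_t$ over $\tilde w_t$, divide the last $m$ columns by $-t$, and let $t\to0$. By maximality and semicontinuity of rank,
\[
 \rank\big(\mathbf u,\ \mathbf N(Z)^{-1}\mathbf N[H]\mathbf u\big)\le\rank\mathbf u.
\]
As $H$ varies, $\mathbf N[H]\mathbf u$ fills $(U')^m$. Thus $\mathbf N(Z)^{-1}(U')^m\subset U^m$, and $\dim U'\le\dim U$. The equation $\mathbf N(Y)\mathbf u=0$ gives $\mathbf N_0U\subset U'$. So $U$ is tight.

Suppose $U=\R^{2d}$. Let $K$ be inward at $Y$ and now take $Z=Y+K$. Then
\begin{equation}\label{eq:uK}
 u=N(Z)^{-1}N[K]u.
\end{equation}
The rows of $\mathbf u$ are independent, so there are $x$-directions $H^\pm$ with $uH_j^\pm=uK_j$ and $wH_j^\pm=\pm N_ju$ for $j>g_a$. For these,
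\[
 Q_{u,w}(Z,H^\pm)=\pm\sum_{j>g_a}\|N_ju\|^2.
\]
The sum is nonzero by \eqref{eq:uK}, contradicting Lemma \ref{lem:sign}.

By Lemma \ref{lem:schur}(ii), then, $\rank u=d$ and $w\in\cI u$. Every $w'\in\ker N^T(Y)$ near $w$ also gives maximal rank, and so also lies in $\cI u$. Hence the linear space $\cI u$ contains $\ker N^T(Y)$, which has dimension $k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:edge}]
Take $Y,u$ from Lemma \ref{lem:rank} and an inward $K$. For any nonzero $u'\in\ker N(Y)$, the map $D\mapsto Du'$ sends $\cI$ into $\ker N^T(Y)$. It is injective by Lemma \ref{lem:schur}(i), and therefore onto.

Expand $N(Y+sK)^{-1}=s^{-\nu}(\Gamma+O(s))$ with $\Gamma\ne0$. Then $\nu\ge1$ and $N(Y)\Gamma=\Gamma N(Y)=0$. Choose $\xi$ with $\Gamma\xi\ne0$. Suppose $D^TN$ were skew-symmetric for every $D\in\cI$. For $D\ne0$, the function $DN^{-1}=D(D^TN)^{-1}D^T$ would then take skew-symmetric values, giving $\ip{D\Gamma\xi}{\xi}=0$. By the preceding paragraph $\xi\perp\ker N^T(Y)$. So $\xi\in\ran N(Y)$ and $\Gamma\xi=0$, a contradiction.

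Thus, for some $D,C$ with $N^TD=CN$, the symmetric pencil
\[
 D^TN+N^TD=(D+C^T)^TN
\]
is nonzero. Its symmetry says that $D+C^T\in\cI$, so $D+C^T$ is invertible. Replace $N$ by this pencil. The kernels of $N$ and the set $\cE$ are unchanged, and we may now take $w=u$.

Since $\rank u=d$, the equation $N(Y)u=0$ gives $\ran N_0\subset E_a+E_x$. Hence $E_a+E_x=N\R^d=\R^d$. Next,
\[
 Q_{u,u}(Z,H)=\ip{N(Z)^{-1}\xi}{\xi},\qquad\xi=N[H]u,
\]
and $\xi$ fills $E_x^m$ as $H$ ranges over the $x$-directions. This form does not vanish on $E_x^n$ when $Z=Y+K$. Otherwise polarization and \eqref{eq:uK} would give $u\perp E_x^n$, so that $N[K]u=0$ and $u=0$. By Lemma \ref{lem:sign}, after replacing $N$ by $-N$ if necessary, \eqref{eq:nonneg} holds for $\xi=N[H]u$ whenever $H$ is admissible.

Finally, given $\xi_a,\xi_x$ as in the statement, write $\xi_a=\sum_{1\le i\le g_a}N_iuH_i$ and $\xi_x=\sum_{j>g_a}N_juH_j$. Multiply the $H_i$ on the right by the projection onto the row space of $\xi_a$, and the $H_j$ by the projection onto that of $\xi_x$. The sums are unchanged, and now $H_iH_j^T=0$.
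\end{proof}

\section{Constant Rank and the Linear Matrix Inequality}\label{sec:rank}

For one fixed $A$, condition \eqref{eq:nonneg} leads to an LMI in $X$ by a Schur complement computation from \cite[Section 2.2]{J22}. That computation depends on the kernel of a block of the pencil, and this kernel can jump with $A$. The following lemma removes the jumps.

Let $N$ be a symmetric pencil that is invertible on an open domain $\mathcal O$. Call a subspace $S\subset\R^d$ \emph{nonnegative} if \eqref{eq:nonneg} holds for all $m$, $Z\in\mathcal O_m$ and $\xi\in S^m$.

\begin{lemma}\label{lem:max}
Let $S$ be a maximal nonnegative subspace and put
\[
 U=\{e\in S^\perp:N_je\in S\text{ for all }j\ge0\}.
\]
If $Y\in\mathcal O_n$, $u\in(S^\perp)^n$ and $N(Y)u\in S^n$, then $u\in U^n$.
\end{lemma}

\begin{proof}
Let $Z\in\mathcal O_m$ and $\eta\in S^m$, let $H$ be arbitrary, and put $\zeta=\eta-N[H]u$. For small $t$, the point $Y'=Y\oplus_{tH}Z$ lies in $\mathcal O$. By \eqref{eq:block},
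\[
 \xi:=(N(Y)u,\,t\eta)=N(Y')(u,0)+t(0,\zeta).
\]
Since $\xi\in S^{n+m}$ and $\ip{N(Y)u}{u}=0$,
\[
 0\le\ip{N(Y')^{-1}\xi}{\xi}=t^2\ip{N(Y')^{-1}(0,\zeta)}{(0,\zeta)}.
\]
Dividing by $t^2$ and letting $t\to0$ gives $\ip{N(Z)^{-1}\zeta}{\zeta}\ge0$. As $Z,\eta,H$ are arbitrary, $S+\sum_{j\ge1}N_j\ran u$ is nonnegative. By maximality $N_j\ran u\subset S$ for $j\ge1$. The same then holds for $j=0$, because $N(Y)u\in S^n$.
\end{proof}

With respect to $\R^d=S\oplus U\oplus(S^\perp\ominus U)$ we can write
\begin{equation}\label{eq:form}
 N=\begin{pmatrix}N_{11}&B&N_{13}\\B^T&0&0\\N_{13}^T&0&N_{33}\end{pmatrix},
\end{equation}
where some blocks may be absent. At every point of $\mathcal O$, the block $B$ is injective because $N$ is invertible, and $N_{33}$ is invertible by Lemma \ref{lem:max}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
If there are no edge points, take $\cL=1$. Otherwise extract a minimal cover from Lemma \ref{lem:lin}, and let $N$ be a member, normalized as in Proposition \ref{prop:edge}. With $\mathcal O=\cD$, enlarge $E_x$ to a maximal nonnegative subspace $S$. In \eqref{eq:form} only $N_{11}$ depends on $x$. Put
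\[
 \Sigma=N_{11}-N_{13}N_{33}^{-1}N_{13}^T,\qquad \Pi=I-B(B^TB)^{-1}B^T,
\]
\[
 \cL_N=\Pi\Sigma\Pi+I-\Pi.
\]
Then $\cL_N$ has the form \eqref{eq:LMI}, with $G=\Pi$ and with $R,G$ regular on $\pi_a(\cD)$.

Evaluate at any $(A,X)$ with $A\in\pi_a(\cD)$. The equation $N(z,\lambda,\mu)=(\xi,0,0)$ is equivalent to
\begin{equation}\label{eq:solve}
 \mu=-N_{33}^{-1}N_{13}^Tz,\qquad z=\Pi z,\qquad\Sigma z+B\lambda=\xi,
\end{equation}
and it implies $\cL_Nz=\Pi\xi$. A nonzero solution with $\xi=0$ has $z\ne0$, since $B$ is injective. So $\cL_N$ is singular where $N$ is.

Now let $(A,X)\in\cD$. Then \eqref{eq:solve} is solvable for every $\xi$, so $\cL_N$ is onto. Given $z\in\ran\Pi$, take $\lambda=0$ and $\xi=\Sigma z$ in \eqref{eq:solve} to get
\[
 \ip{\cL_Nz}{z}=\ip{\xi}{z}=\ip{N^{-1}(\xi,0,0)}{(\xi,0,0)}\ge0.
\]
Hence $\cL_N\succ0$ on $\cD$.

The direct sum $\cL$ of the $\cL_N$ satisfies (i)--(iii) and the size bound. Suppose $\cW^A$ is convex. The right side of \eqref{eq:main} is then convex, contains the nonempty open set $\cD^A$, and contains none of its boundary points. So the two sets are equal.
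\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pos}]
Write $r=c^TM^{-1}b$. Since $r$ is symmetric,
\[
 r=e^TN^{-1}e,\qquad N=\begin{pmatrix}0&M\\M^T&0\end{pmatrix},\quad e=\begin{pmatrix}b\\c/2\end{pmatrix}.
\]
The subspace $\ran e$ is nonnegative. Enlarge it to a maximal one $S$, and regard $e$ as mapping into $S$. Let $W$ and $B'$ be the $(1,1)$ and $(2,1)$ blocks of $N^{-1}$ in the decomposition \eqref{eq:form}. Then
\[
 r=e^TWe,\qquad W\succeq0,\qquad WB=0,\qquad B'B=I.
\]
If $W(Y)\xi=0$, then Lemma \ref{lem:max}, applied to $u=N(Y)^{-1}(\xi,0,0)$, shows that $\xi\in\ran B(Y)$. If also $B'(Y)\xi=0$, then $\xi=0$. Therefore $F=W+(B')^TB'$ is positive definite on the domain. For $G=(I-BB')e$ we have $B'G=0$ and $G^TFG=e^TWe=r$. When $M^{-1}$ is a polynomial, so are $F$ and $G$.
\end{proof}

\section{The Structure of Irreducible Defining Polynomials}\label{sec:irr}

Let $p$ and $\cD$ be as in Theorem \ref{thm:irr}. Since there is an edge point, $p$ depends on $x$. Define operators $\partial_j$ on polynomials by $f=f(0)+\sum y_j\partial_jf$. Let $\cF$ be the span of all $\partial_{j_1}\cdots\partial_{j_l}p$ with $l\ge1$. This space contains $1$, is invariant under the $\partial_j$, and consists of polynomials of degree less than $\deg p$. Let $\varphi_1,\dots,\varphi_d$ be a basis.

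The following is a concrete form of Cohn's correspondence between irreducible polynomials and indecomposable pencils \cite{Cohn,HKV}.

\begin{lemma}\label{lem:atom}
There is an indecomposable pencil $N$ of size $d$ such that $\ker N(Y)$ consists of the matrices with rows $(\varphi_i(Y)v)^T$, where $v\in\ker p(Y)$.
\end{lemma}

\begin{proof}
Let $\cR$ be the space of tuples $(f_0,\dots,f_g)\in\cF^{g+1}$ such that $f_0+\sum y_jf_j=\gamma p$ for some $\gamma\in\R$. Such a tuple is determined by $(\gamma,f_0)$, subject only to $f_0(0)=\gamma p(0)$. So $\dim\cR=d$. Each member of a basis of $\cR$ supplies one row of $N$: the coordinates of $f_j$ form that row of $N_j$.

Identify a $d\times n$ matrix $u$ with the linear map $\hat u:\cF\to\R^n$ sending $\varphi_i$ to the transposed $i$-th row. Then $N(Y)u=0$ says that $\hat u(f_0)+\sum Y_j\hat u(f_j)=0$ on $\cR$. By induction on degree, the equations with $\gamma=0$ say that $\hat u(f)=f(Y)v$ for all $f\in\cF$, where $v=\hat u(1)$. The remaining equation says $p(Y)v=0$. In particular, $N$ is invertible on $\cD$.

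A nonzero tight subspace for $N^T$ corresponds to a subspace $\cR_0\subset\cR$, of dimension $l\ge1$, whose components span a space $\cF_0\subset\cF$ of dimension $l$. Put $\cF_1=\sum y_j\cF_0$, and let $f$ be a nonzero element of least degree in $\cF_0$. Then $f\notin\cF_1$, so $\dim(\cF_0\cap\cF_1)\le l-1$. The tuples in $\cR_0$ with $\gamma=0$ inject into $\cF_0\cap\cF_1$ by way of $f_0$. Hence this intersection has dimension $l-1$, and some tuple in $\cR_0$ has $\gamma\ne0$. Consequently
\begin{equation}\label{eq:F0}
 \cF_0+\R p\subset\R f+\sum y_j\cF_0 .
\end{equation}
Induction on degree shows that every element of the left side is a left multiple of $f$. Since $p$ is irreducible and $\deg f<\deg p$, the polynomial $f$ is constant. Now \eqref{eq:F0} says that each $\partial_j$ maps $\cF_0+\R p$ into $\cF_0$. So $\cF_0=\cF$ and $l=d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:irr}]
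We use a border vector and middle matrix as in \cite{HHLM,DHM}, but built from the $\varphi_i$. Let $h$ be a tuple of new symmetric variables in the $x$ positions and zeros in the $a$ positions. Write $p(y+th)=p+tp_1[h]+t^2p_2[h]+\cdots$. For each nonempty word $m$, the tensor $\sum_{m',m''}p_{m'mm''}\,m'\otimes m''$ has its right factors in $\cF$ and, since $p$ is symmetric, its left factors in $\cF^T$. So it lies in $\cF^T\otimes\cF$. Hence, with $\Phi[h]$ the column with entries $h_j\varphi_i$ for $j>g_a$,
\[
 p_1[h]=\sum_{j,i,i'}(\Delta_j)_{ii'}\,\varphi_i^Th_j\varphi_{i'}=c^T\Phi[h],\qquad
 p_2[h]=\Phi[h]^T\cM\,\Phi[h].
\]
Here the $\Delta_j$ are constant symmetric matrices, not all zero, $c(y)$ is a column of polynomials, and $\cM(y)$ is a symmetric matrix polynomial.

The pencil of Lemma \ref{lem:atom} is by itself a minimal cover. By Lemma \ref{lem:rank} there are $Y\in\cE$ and $v\in\ker p(Y)$ such that the matrix $u$ with rows $(\varphi_i(Y)v)^T$ has rank $d$. The linear functional
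\[
 \beta(K)=\ip{p_1(Y)[K]v}{v}=\sum_j\tr(\Delta_juK_ju^T)
\]
on symmetric $x$-directions is therefore nonzero. It is nonnegative on the open set of inward directions, because $p\succ0$ on $\cD$. Fix an inward $K$ with $\beta(K)>0$.

We claim that
\begin{equation}\label{eq:tangent}
 \ip{\cM(Z)\xi}{\xi}\le0\qquad\text{if }Z\in\cD\text{ and }c(Z)^T\xi=0.
\end{equation}
Choose an $x$-direction $H$ with $H_j^T\varphi_i(Y)v=\xi_{ji}$. Put $\hat H=0\oplus_H0$ and $\tilde v=v\oplus0$. Then
\[
 p_1(Y\oplus Z)[\hat H]\tilde v=0,\qquad
 \ip{p_2(Y\oplus Z)[\hat H]\tilde v}{\tilde v}=\ip{\cM(Z)\xi}{\xi}.
\]
Let $Y_t$ be as in Lemma \ref{lem:move}. The kernels of $p(Y_t)$ have constant dimension, so there are $v_t\in\ker p(Y_t)$ with $v_t\to\tilde v$. Taylor expansion in $(s,t)$, with remainder $O(s^2+|st|+|t|^3)$, gives
\[
 0=\ip{p(Y_t)\tilde v}{v_t}=s(t)\big(\beta(K)+o(1)\big)+t^2\big(\ip{\cM(Z)\xi}{\xi}+o(1)\big).
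\]
Since $s(t)\ge0$, the claim follows.

To remove the constraint in \eqref{eq:tangent}, choose a word $m_0y_{j_0}m_1$ of largest degree in $x$ occurring in $p$, where $y_{j_0}$ is its first $x$ letter. Let $\ell$ be the constant column of coefficients of $h_{j_0}m_1$ in the entries of $\Phi[h]$. No word of $p_2[h]$ ends in $h_{j_0}m_1$, so $\Phi[h]^T\cM\ell=0$, and thus $\cM\ell=0$. On the other hand,
\[
 q=c^T\ell=\sum_m p_{my_{j_0}m_1}\,m
\]
is a nonzero polynomial. If $q(Z)$ is invertible, then any $\xi$ can be moved into $\ker c(Z)^T$ by adding a vector $\ell\otimes z$, which $\cM(Z)$ annihilates. So $\cM(Z)\preceq0$ for such $Z\in\cD$.

By a lemma of Guralnick and Small \cite[Lemma 3.3]{HHLM}, a nonzero polynomial is invertible at some symmetric tuple. Let $n_0$ be the size of such a tuple for $q$. Then $q$ is invertible on a dense set at every size divisible by $n_0$. Approximating the direct sum of $n_0$ copies of an arbitrary $Z\in\cD$, we get $\cM\preceq0$ on all of $\cD$. Thus $-p$ has positive semi-definite partial Hessian, and so is convex in $x$, on the open domain $\cD$. Corollary \ref{cor:strict} finishes the proof.
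\end{proof}

\section{Bilinear Matrix Inequalities}\label{sec:BMI}

Let $\cD$ be as in Theorem \ref{thm:BMI}, and let $N$ be a member of a minimal cover, normalized as in Proposition \ref{prop:edge}. Put
\[
 \cJ=\operatorname{span}\{ef^T+fe^T:e\perp E_a,\ f\perp E_x\}.
\]
Elements of $\cJ$ act on $d\times m$ matrices by left multiplication.

\begin{lemma}\label{lem:J}
There is a $J\in\cJ$ such that $N(Z)^{-1}\succeq J$ for all $Z\in\cD$.
\end{lemma}

\begin{proof}
The quadratic form of any $J\in\cJ$ vanishes on $E_a$ and on $E_x$. Since $E_a+E_x=\R^d$, the only semi-definite element of $\cJ$ is $0$. So the sets $\cJ_Z=\{J\in\cJ:N(Z)^{-1}\succeq J\}$ are compact. Also $\cJ_Z\cap\cJ_{Z'}=\cJ_{Z\oplus Z'}$. It therefore suffices to show that each $\cJ_Z$ is nonempty.

The sum of $\cJ$ and the cone of positive semi-definite operators is closed, again because they meet only in $0$. If $\cJ_Z$ is empty, separation gives an operator $\sum_{i=1}^l\ip{\cdot}{\xi_i}\xi_i$ which is orthogonal to $\cJ$ and pairs negatively with $N(Z)^{-1}$. Put $\xi=(\xi_1,\dots,\xi_l)$ and let $Z'$ be the direct sum of $l$ copies of $Z$. Then
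\[
 \ip{N(Z')^{-1}\xi}{\xi}<0,\qquad \xi^TE_a^\perp\ \perp\ \xi^TE_x^\perp.
\]
Let $\Pi$ be the orthogonal projection onto $\xi^TE_a^\perp$. The columns of $\xi_a=\xi(I-\Pi)$ lie in $E_a$, those of $\xi_x=\xi\Pi$ lie in $E_x$, and $\xi_a\xi_x^T=0$. This contradicts Proposition \ref{prop:edge}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BMI}]
With $J$ from Lemma \ref{lem:J}, put
\[
 P=N-NJN.
\]
We have $N_iJN_j=0$ when $y_i$ and $y_j$ belong to the same class, so $P$ has the form \eqref{eq:BMI}. On $\cD$ we have $P=N(N^{-1}-J)N\succeq0$.

Let $U_0$ be the common kernel of the coefficients of $P$. We claim that $\ker P(Y)=U_0^n$ for $Y\in\cD_n$. Suppose $P(Y)u=0$, and put $\tilde u=(u,0)$. The function $Y'\mapsto\ip{P(Y')\tilde u}{\tilde u}$ is nonnegative near $Y\oplus Y$, vanishes there, and is affine in $A'$ and in $X'$ separately. So it vanishes near $Y\oplus Y$. Hence $P(Y')\tilde u=0$ for nearby $Y'$, and therefore for all $Y'$ of size $2n$. Scalar tuples give $P_ju=0$ for $j\ge0$, and $(P_{ij}+P_{ij}^T)u=0$. It follows that $P_{ij}\tilde u\,[A_i',X_j']=0$ for all symmetric $A_i',X_j'$. These commutators span the skew-symmetric matrices, so $P_{ij}u=0$. This proves the claim.

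Thus $P=P_N\oplus0$ with respect to $U_0^\perp\oplus U_0$, and $P_N\succ0$ on $\cD$. Suppose $N(Y)u=0$ at an edge point $Y$ of size $n$, with $u\ne0$. Then $P(Y)u=0$. If $u$ were in $U_0^n$, we would have $u=JN(Y')u$ for $Y'\in\cD_n$, and letting $Y'\to Y$ would give $u=0$. So $P_N(Y)$ is singular.

Take the direct sum of the $P_N$ over the cover, together with the polynomials obtained in the same way after exchanging the roles of $a$ and $x$. The result is positive definite on $\cD$ and singular at the edge points of both kinds. It remains to see that these points are dense in $\cW\cap\partial\cD$. Let $O_a\times O_x\subset\cW_n$ be a product of open balls that contains a point $(A,X)\in\cD$ and no edge point of either kind. Then $\{A\}\times O_x\subset\cD$, and in turn $O_a\times O_x\subset\cD$. So the product contains no boundary point.
\end{proof}

\section{Polynomial Coefficients}\label{sec:poly}

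\subsection{One parameter}

\begin{proof}[Proof of Corollary \ref{cor:one}]
We may assume that $\cD=\{p\succ0\}$ is nonempty. The set $\Omega=\pi_a(\cD_1)\subset\R$ is a finite union of open intervals, so $\Omega=\{q>0\}$ for some polynomial $q$. If $(A,X)\in\cD$ with $A$ diagonal, then averaging over conjugations by diagonal sign matrices shows that the diagonal part of $X$ lies in $\cD^A$. Using also direct sums and orthogonal conjugation, we see that $A\in\pi_a(\cD)$ if and only if the spectrum of $A$ lies in $\Omega$, that is, $q(A)\succ0$.

The coefficients $R,G$ from Theorem \ref{thm:main} are rational functions of one variable, with a common denominator $f$ that has no zeros in $\Omega$. Take $P=q(a)\oplus f(a)\cL(a,x)f(a)$.
\end{proof}

\subsection{Two parameters}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Put $G=a_1(1+a_2)^{-1}$ and
\[
 \Theta=\begin{pmatrix}-x&1+a_2\\1+a_2&-a_1^2\end{pmatrix},
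\]
\[
 p=(1-a_1^2)\oplus(1-16a_2^2)\oplus(1-x^2)\oplus(4\Theta^2+\Theta).
\]
We first show that $\{p\succ0\}$ is the domain
\[
 \cD=\{\|A_1\|<1,\ \|A_2\|<\tfrac14,\ \|X\|<1,\ G(A)XG(A)^T\prec I\},
\]
which is bounded, contains $0$ and is convex in $x$. Under the three norm bounds, $\Theta(A,X)+\frac14I$ is negative definite on the vectors $(v,-v)$ and positive definite on the vectors $(v,v)$. So $\Theta(A,X)$ has $n$ eigenvalues on each side of $-\frac14$. Thus $4\Theta^2+\Theta\succ0$ exactly when $\Theta$ has $n$ positive eigenvalues. Consider
\[
 \begin{pmatrix}-X&I+A_2&0\\I+A_2&0&A_1\\0&A_1&I\end{pmatrix}.
\]
The Schur complement of the last block is $\Theta(A,X)$. The leading $2\times2$ block is invertible with $n$ positive eigenvalues, and its Schur complement is $I-G(A)XG(A)^T$. The two complements therefore have the same number of positive eigenvalues, as required.

Now suppose that $P\succ0$ gives all nonempty slices of $\cD$, where
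\[
 P=P(a,0)+\sum_{|m|\le l}m(a)\,x\,C_m(a).
\]
Here $m$ runs over words in $a$ and the $C_m$ are matrix polynomials. The scalar point $A=(\frac9{10},-\frac15)$, $\chi=\frac{64}{81}$ satisfies $G(A)^2\chi=1$ and is an edge point. So $P(A,\chi)z=0$ for some $z\ne0$.

We need $A'\in\pi_a(\cD)$ and $\xi\in\ker G(A')$ such that the vectors $m(A')\xi$, $|m|\le l$, are independent. Take as an orthonormal basis the words of length at most $l+1$ that do not end in $a_1$, and let $e$ be the empty word. Let $S_j$ send a word $m$ to $a_jm$ if that is a basis word, and to $0$ otherwise. Put $A_j'=(S_j+S_j^T)/10$ and $\xi=(I+A_2')e$. Then $\|A_j'\|\le\frac15$ and $G(A')\xi=A_1'e=0$. Also $m(A')\xi$ is a nonzero multiple of $ma_2$ plus shorter words, which gives independence.

Let $\tilde A=A\oplus A'$ and $X_t=\left(\begin{smallmatrix}\chi&t\xi^T\\t\xi&0\end{smallmatrix}\right)$. Then $G(\tilde A)X_tG(\tilde A)^T=1\oplus0$. So for small $t\ne0$ we have $(\tilde A,\theta X_t)\in\cD$ for $0\le\theta<1$, and hence $P(\tilde A,X_t)\succeq0$. The quadratic form of this matrix vanishes at $z\otimes(1\oplus0)$, which therefore lies in its kernel. The second block of that equation reads
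\[
 t\sum_m C_m(A)z\otimes m(A')\xi=0.
\]
Thus $C_m(A)z=0$ for all $m$, and so $P(A,0)z=0$. This contradicts $(A,0)\in\cD$.
\end{proof}

\begin{remark}
The last paragraph of the proof, with $G=a$, $A'=0$ and $\xi=1$, also applies to $\{\|A\|<1,\ \|X\|<2,\ AXA\prec I\}$. It shows that the coefficient of $x$ in Corollary \ref{cor:one} cannot always be constant, as it is in the $y^2$-pencils of \cite{J21}.
\end{remark}

\begin{remark}\label{rem:open}
The restriction $A\in\pi_a(\cD)$ in \eqref{eq:main} cannot in general be absorbed into $\cL$. For example, let $\cD$ consist of the $(A,X)$ with $A$ a single invertible matrix having equally many positive and negative eigenvalues. This domain is cut out by $p=a$, but it is not closed under passing to direct summands.

For $\cD=\{p\succ0\}$ the restriction can be absorbed when $g_a=1$, by Corollary \ref{cor:one}. It can also be absorbed when every nonempty slice contains $0$, by adjoining the block $p(a,0)$. We do not know whether this is possible for every set $\{p\succ0\}$ that is convex in $x$. Nor do we know whether the passage to components in Theorem \ref{thm:BMI} can always be avoided when $\cW$ consists of all tuples.
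\end{remark}

\end{document}
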